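# Hilbert schemes of points on supersingular K3 surfaces are unirational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a K3 surface over an algebraically closed field of characteristic $p>0$, and let $n\ge 2$. We prove that the Hilbert scheme $X^{[n]}$ is unirational if and only if $X$ is supersingular. There is no restriction on $p$ or on the Artin invariant. This proves the unirationality conjecture of Fu and Li for these symplectic varieties. It includes the general supersingular K3 surface, whose own unirationality is open.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>0$. A variety is *unirational* if it is dominated by a projective space, not necessarily separably.

Shimada [Sh1] proved that his Frobenius incidence varieties, which include a K3 surface in characteristic 2, are both supersingular and unirational. The question behind such examples is when supersingularity forces unirationality. It does not do so for all simply connected surfaces [Ch], but it is expected to for K3 surfaces and their higher-dimensional analogues.

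A K3 surface $X$ is *supersingular* if its Picard number is 22. Its Néron–Severi lattice then has discriminant $-p^{2\sigma}$, where $1\le\sigma\le10$ is the *Artin invariant*. These surfaces have nine moduli, and those with $\sigma\le 9$ form a divisor. Artin, Rudakov, Shafarevich and Shioda conjectured that they are all unirational. Fu and Li [FL, Conjecture A] conjectured the same for supersingular symplectic varieties of every dimension. The basic examples are the Hilbert schemes $X^{[n]}$.

**Previous results.** The classical cases in which $X$ is known to be unirational are:

- $p=2$, and $p=3$ with $\sigma\le6$ [RS1];
- $\sigma\le2$ [Sd, Og];
- $p=5$ with $\sigma\le3$ [PS].

The proof for $p\ge5$ proposed in [Li] is invalid [BL2]. The best result is Zou's recent theorem [Zou]: $X$ is unirational if $\sigma\le9$, and also if $\sigma=10$ and $X$ has an elliptic fibration with supersingular generic fibre. Fu and Li proved their conjecture for moduli spaces of sheaves on $X$ under the hypothesis that $X$ is unirational [FL, Theorem 1.3]. In odd characteristic, these results leave open the unirationality of every $X^{[n]}$ for the general supersingular $X$.

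We settle this for all $n\geq 2$.

**Theorem A.** *Let $X$ be a K3 surface over $k$ and let $n\ge2$. Then $X^{[n]}$, or equivalently $\operatorname{Sym}^nX$, is unirational if and only if $X$ is supersingular.*

**Corollary B.** *Let $X$ be any supersingular K3 surface.*

1. *Let $v$ be a Mukai vector of positive rank with $v^2>0$, coprime to $p$ in the sense of [FL]. For a polarization that is general with respect to $v$, the moduli space of semistable sheaves with Mukai vector $v$ is unirational.*
2. *Let $p$ be odd and let $C\subset X$ be a smooth connected curve of genus at least 2. For every $d$, the relative Picard variety $\operatorname{Pic}^d$ of the family of smooth members of $|C|$ is unirational.*

The new case is $p$ odd and $\sigma=10$. We do **not** prove that $X$ itself is unirational in this case. Our argument uses a Lagrangian fibration with a rational section. Such fibrations exist birationally on $X^{[2]}$ and $X^{[3]}$, but not on $X$ when $\sigma=10$.

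**Method.** For $g=2,3$, the variety $X^{[g]}$ is birational to the relative Jacobian $A$ of a linear system of genus $g$ curves. Artin's one-parameter family of Brauer classes on $X$ gives a family $P\to\mathbb A^1$ of twisted Jacobians. The map $P\to A$, $L\mapsto L^{\otimes p}$, has rational curves as its fibres.

A Fourier–Mukai transform gives birational automorphisms of $P$ that do not respect the Jacobian fibration. They carry these rational curves to other families of rational curves. We prove that no nonconstant function is constant on all the resulting families, and that this makes $P$ unirational.

The use of multiplication by $p$ along Artin's family appears in [Zou], where it is applied to rational multisections of elliptic surfaces. We use no rational curves inside the members of the family: our curves are transverse to them. The underlying theory of twisted surfaces is due to Bragg and Lieblich [BL1], and the transform is a twisted version of Bridgeland's [Bri].

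## 2. A criterion for unirationality

Let $V$ be an irreducible variety over $k$, and let $\mathbb F$ be the perfect closure of $k(V)$. Call a subfield $k\subset\mathbb S\subset\mathbb F$ a *ruling* if:

- $\mathbb S$ is algebraically closed in $\mathbb F$, and hence perfect;
- $\mathbb F$ is the perfect closure of the function field of a smooth conic over $\mathbb S$.

The next result is a version, for perfect fields, of the usual construction of quotients by chains of rational curves.

**Proposition 2.1.** *If a family of rulings of $\mathbb F$ has intersection $k$, then $V$ is unirational.*

*Proof.* For a sequence $w=(\mathbb S_1,\dots,\mathbb S_m)$ of rulings in the family, put
$$R_w=\mathbb F\otimes_{\mathbb S_1}\mathbb F\otimes_{\mathbb S_2}\cdots\otimes_{\mathbb S_m}\mathbb F .$$
Each extension $\mathbb F/\mathbb S_i$ is regular, so $R_w$ is a domain. The conic belonging to $\mathbb S_i$ has a point over any field $B$ containing $\mathbb F$. Hence $B\otimes_{\mathbb S_i}\mathbb F$ embeds in $B(z)^{\rm perf}$. By induction there is an embedding
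$$R_w\hookrightarrow\mathbb F(z_1,\dots,z_m)^{\rm perf} \tag{2.1}$$
that is linear over the first factor $\mathbb F$.

Let $\mathfrak p_w$ be the kernel of the map $\mathbb F\otimes_k\mathbb F\to R_w$ given by the first and last factors. It is prime. Since $\mathbb F\otimes_k\mathbb F$ has finite Krull dimension, we can choose $w$ so that $\mathfrak p_w$ is minimal among these ideals.

Let $\mathbb S$ be any ruling in the family, and put $w'=(\mathbb S,w)$. Then $R_{w'}=\mathbb F\otimes_{\mathbb S}R_w$. By flatness,
$$\mathfrak p_{w'}=\mathbb F\otimes_{\mathbb S}\bigl(\mathfrak p_w\cap(\mathbb S\otimes_k\mathbb F)\bigr)\subset\mathfrak p_w .$$
Minimality gives equality. Thus $\mathfrak p_w$, as a vector subspace over the first factor, is defined over every $\mathbb S$ in the family.

A subspace has a smallest field of definition [Bo], so $\mathfrak p_w$ is defined over $k$. It is therefore spanned by its intersection with $k\otimes_k\mathbb F$, which is zero. By (2.1), the function field of $V_{\mathbb F}$ embeds in $\mathbb F(z_1^{1/q},\dots,z_m^{1/q})$ for some power $q$ of $p$. So $V_{\mathbb F}$ is unirational. Spreading out and specializing to a $k$-point shows that $V$ is unirational. ∎

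## 3. A linear system of genus two or three

In §§3–6, $p$ is odd, $X$ is supersingular with $\sigma=10$, and $g\in\{2,3\}$. Put $N=\operatorname{Pic}X$. By [RS2, §§1, 8], $N$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\mathbb Z/p)^{20}$.

Every isotropic $e\in N$ satisfies
$$e\cdot N\subset p\mathbb Z. \tag{3.1}$$
Otherwise $N$ would contain a unimodular hyperbolic plane. Its orthogonal complement, with the form divided by $p$, would be an even unimodular definite lattice of rank 20, and there is no such lattice.

**Lemma 3.1.** *There are an elliptic fibration $X\to\mathbb P^1$ with all fibres integral, with fibre class $F$, and an ample class $H$ with*
$$H^2=2g-2,\qquad H\cdot F=p .$$
*The system $|H|$ makes $X$ a double plane branched along a smooth sextic if $g=2$, and a smooth quartic if $g=3$. All its members are integral unless $p=g=3$. In that case the nonintegral members are the curves $R+F_b$, where $R$ is a fixed smooth rational curve and $F_b$ is a fibre.*

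*Proof.* Let $\mathfrak O$ be a maximal order in the quaternion algebra ramified at $p$ and $\infty$, with the form $\operatorname{Tr}(x\bar y)$. The even positive definite lattice $\mathfrak O\oplus E_8(p)^2$ has rank 20 and discriminant group $(\mathbb Z/p)^{18}$. By Siegel's formula [Si], the weighted average over its genus of the number of vectors of square 2 is
$$\frac{(2\pi)^{10}}{9!\,p^9}\prod_\ell\delta_\ell .$$
Here $\delta_\ell$ is $\ell^{-19}$ times the number of solutions of $x^2/2\equiv1\pmod\ell$. For $\ell\ne p$ we have $\delta_\ell=1-\ell^{-10}$. Modulo $p$ the form has rank two, so $\delta_p\le1+1/p$. The average is therefore less than $0.02$, and some lattice $\Lambda$ in the genus has no vector of square 2.

By uniqueness,
$$N\cong(\mathbb ZF\oplus\mathbb ZF')\oplus\Lambda(-1),\qquad F^2=F'^2=0,\quad F\cdot F'=p .$$
After applying a sign and reflections, $F$ is nef and defines a genus one fibration. Since $F^\perp/\mathbb ZF$ has no roots, all fibres are integral. The fibration is elliptic, because a quasi-elliptic fibration over $\mathbb P^1$ with integral fibres has Euler number 4.

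A nondegenerate binary form over $\mathbb F_p$ represents every nonzero element. So there is $\xi\in\Lambda(-1)$ with $\xi^2/2\equiv g-1\pmod p$. Put $H=F'+aF+\xi$, with $a\in\mathbb Z$ chosen so that $H^2=2g-2$. Then $H\cdot F=p$, and $\dim|H|\ge g$ by Riemann–Roch.

By (3.1), each member of $|H|$ is the sum of one integral horizontal curve $C_0$ and $j\ge0$ fibres. We have $-2\le C_0^2=2g-2-2pj$, so $pj\le g$. This gives the description of the nonintegral members.

The general member is integral, so $H$ is nef. If a curve $Z$ had $H\cdot Z=0$, then $Z^2=-2$ and $H-Z$ would be effective. This forces $Z=R$, whereas $H\cdot R=1$. So $H$ is ample. By (3.1), no elliptic curve has $H$-degree 1 or 2. The projective models now follow from [SD]. ∎

Put $\Pi=|H|\cong\mathbb P^g$ and let $\pi:\mathcal C\to\Pi$ be the universal curve. Let $U\subset U'\subset\Pi$ be the loci of smooth and of integral curves. The complement of $U'$ has codimension at least two. Put
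$$A=\operatorname{Pic}^0(\mathcal C_U/U).$$
For an algebraically closed field $\Omega\supset k$, put $K_\Omega=\Omega(\Pi)$. Let $C_\eta$ be the generic curve over $K_\Omega$, and let $A_\eta$ be its Jacobian. Since $H^2$ and $H\cdot F$ are coprime, some line bundle on $X$ has degree one on the members of $|H|$.

The following argument is modelled on [CG].

**Lemma 3.2.** *Restriction gives an isomorphism from $H^\perp\subset N$ onto $A_\eta(K_\Omega)$. Moreover $\operatorname{End}(A_\eta)=\mathbb Z$.*

*Proof.* The variety $\mathcal C$ is a projective bundle over $X$, so $\operatorname{Pic}\mathcal C=N\oplus\operatorname{Pic}\Pi$. Every vertical divisor is pulled back from $\Pi$, since the fibres are integral in codimension one. Hence $\operatorname{Pic}C_\eta=N$. As $C_\eta$ has a divisor of degree one, $A_\eta(K_\Omega)=\operatorname{Pic}^0C_\eta=H^\perp$.

The map $\mathcal C\times_\Pi\mathcal C\to X\times X$ is a $\mathbb P^{g-2}$-bundle over the pairs of points separated by $|H|$. Also $\operatorname{Pic}(X\times X)=N\oplus N$. Therefore $\operatorname{Pic}(C_\eta\times C_\eta)$ is generated by pullbacks from the factors, the diagonal, and, if $g=2$, the graph of the hyperelliptic involution. These act on $A_\eta$ as $0$, $1$ and $-1$. A nonzero multiple of any endomorphism is induced by a divisor, so $\operatorname{End}(A_\eta)=\mathbb Z$. ∎

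Thus $A_\eta$ is simple over $K_\Omega$. It remains simple over the perfect closure, since purely inseparable extensions do not change its endomorphism ring. Consequently:

> $(*)$ Every Galois-stable closed subgroup of $A_\eta(\overline{K_\Omega})$ is finite or is the whole group. In particular, the multiples of any nonzero element of $H^\perp$ are Zariski dense.

## 4. Twisted Jacobians and a ruling

We use the following results of Artin [Ar], in the form given in [BL1, §2.2].

- For a supersingular K3 surface, the flat cohomology sheaf $R^2\mu_p$ is a smooth group scheme with finitely many components.
- Its identity component is $\mathbb G_a$, with Lie algebra $H^2(\mathcal O)$.
- The homomorphism from the points of $\mathbb G_a$ to the Brauer group is surjective. Its kernel is finite and comes from the Picard group.
- The $\mu_p$-gerbes on the product of the surface with $\mathbb A^1$ are classified by maps $\mathbb A^1\to R^2\mu_p$.

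Let $\alpha$ be the universal $\mu_p$-gerbe on $X\times\mathbb A^1$, where $\mathbb A^1=\mathbb G_a$ has coordinate $t$. For $s\in\Omega$, write $\alpha_s$ for its fibre. The class of $\alpha_s$ is additive in $s$. Since $\operatorname{Pic}X_\Omega=N$, its Brauer class has order $p$ whenever $s\notin k$.

On a flat projective family of curves in $X$, twisted line bundles exist étale locally on the base. Indeed, they exist on geometric fibres by Tsen's theorem, and their deformations are unobstructed. If $L$ is a twisted line bundle, then $L^{\otimes p}$ is an ordinary line bundle. Its degree modulo $p$ is independent of $L$, locally constant in $s$, and zero at $s=0$. So
$$\deg L:=\tfrac1p\deg L^{\otimes p}$$
is an integer. For a smooth connected curve $C$, this says that
$$\alpha_s|_C=0\quad\text{in }H^2(C,\mu_p)=\mathbb Z/p. \tag{4.1}$$

Let $P'\to U'\times\mathbb A^1$ be the relative Picard space of twisted line bundles of degree zero. It is a torsor under the relative Jacobian, so it is smooth with geometrically connected fibres. Let $P$ be its restriction to $U\times\mathbb A^1$. Define
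$$\mu:P\longrightarrow A,\qquad L\longmapsto L^{\otimes p}.$$
The map $(\mu,t):P\to A\times\mathbb A^1$ is a torsor under the finite flat group scheme $A[p]$. In particular, $P$ is an irreducible variety of dimension $2g+1$, and $\mu$ is surjective.

For $s\in\Omega$, write $P_s$ and $P'_s$ for the fibres over $s$. Let $[P_s]\in H^1(K_\Omega,A_\eta)$ be the class of the generic fibre of $P_s\to U_\Omega$.

**Lemma 4.1.** *The class $[P_s]$ is additive in $s$, and it is nonzero for $s\notin k$.*

*Proof.* Additivity comes from the tensor product of twisted line bundles.

Suppose $[P_s]=0$. Restrict a rational section to a general line $\ell\subset\Pi_\Omega$. Since $\operatorname{Br}\Omega(\ell)=0$, the section is represented by a twisted line bundle on the generic curve of this pencil. That curve has function field $\Omega(X)$. So the Brauer class of $\alpha_s$ vanishes at the generic point of $X_\Omega$, and hence vanishes. This forces $s\in k$. ∎

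From now on, let $\mathbb F=k(P)^{\rm perf}$, and let $\mathbb S$ be the algebraic closure of $\mu^*k(A)$ in $\mathbb F$. Then $k(\Pi)\subset\mathbb S$, and $t$ is transcendental over $\mathbb S$.

**Lemma 4.2.** *The field $\mathbb S$ is a ruling of $\mathbb F$.*

*Proof.* We must show that the reduced irreducible components of the geometric generic fibre of $\mu$ are rational curves. Let $C$ be the corresponding member of $|H|$. The fibre is a torsor $W\to\mathbb A^1$ under the finite group scheme $\operatorname{Jac}(C)[p]$.

Translation of $\mathbb A^1$ by a constant $c$ changes the gerbe on $C\times\mathbb A^1$ by the class $\alpha_c|_C$. This is zero by (4.1). Hence $W$ is isomorphic to each of its translates.

Divide $W$ by the identity component of $\operatorname{Jac}(C)[p]$. The result is a finite étale cover of $\mathbb A^1$ whose connected components are isomorphic to each other over $\mathbb A^1$. Every translation therefore lifts to an automorphism of each component. A smooth affine curve with infinitely many automorphisms is rational. The reduced components of $W$ are purely inseparable covers of these curves over an algebraically closed field, so they are rational too. ∎

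## 5. Automorphisms of the generic twisted Jacobian

Let $\kappa=k(t)^{\rm perf}$, let $\Omega$ be an algebraic closure of $\kappa$, and put $\mathcal G=\operatorname{Gal}(\Omega/\kappa)$. In §§5–6 we work over $\Omega$. Twisted sheaves on $X$ are twisted by $\alpha_t$, and $P_t\subset P'_t$ are the geometric generic fibres over $\mathbb A^1$.

**Proposition 5.1.** *There are a normal projective variety $M$, a morphism $f:M\to\Pi$, and automorphisms $T,G$ of $M$ with the following properties, where $h=f^*\mathcal O(1)$.*

1. *$P'_t$ is open in $M$, its complement has codimension at least two, and $f$ restricts to its projection to $U'$.*
2. *On $P'_t$, the map $T$ is translation by a nonzero element of $H^\perp$.*
3. *$G^*h$ is ample on the fibres of $P_t\to U$.*
4. *$(T^*-1)^2G^*h$ is a nonzero integer multiple of $h$ in $\operatorname{Pic}M$.*
5. *The birational automorphisms of $P_t$ induced by $T$ and $G$ are defined over $\kappa$.*

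The proof occupies the rest of this section.

### Step 1. The Fourier–Mukai transform

Let $\mathcal Y$ be the stack of twisted torsion-free sheaves of rank one and degree zero on the fibres of $X\to\mathbb P^1$. Since the fibres are integral, these sheaves are stable for every polarization. Their Mukai vector is primitive and isotropic.

For such a vector, the moduli stack is a $\mathbb G_m$-gerbe over a supersingular K3 surface $Y$, and the universal sheaf $\mathcal U$ induces an equivalence of twisted derived categories ([BL1, §4.1]; see also [Bra]). We write the equivalence as
$$\Psi:D^b(X,\alpha_t)\xrightarrow{\ \sim\ }D^b(Y,\beta),\qquad \Psi(L)=R\mathrm{pr}_{Y*}R\mathcal Hom(\mathcal U,\mathrm{pr}_X^*L)[1].$$
The stack, its universal sheaf and $\Psi$ are defined over $\kappa$.

The support map $Y\to\mathbb P^1$ is an elliptic fibration. Call its fibre class $F_Y$. Étale locally on $\mathbb P^1$, the surface $Y$ is isomorphic to $X$, and $\mathcal U$ is the ideal of the relative diagonal tensored with a line bundle. Hence, for $x\in X$, the transform
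$$S_x:=\Psi(\mathcal O_x)$$
of the twisted skyscraper sheaf is a torsion-free sheaf of rank one on a fibre of $Y$.

*Every $\beta$-twisted sheaf has rank divisible by $p$.* To see this, let $V$ be a twisted vector bundle on $X$. Its rank is divisible by $p$, so $\det V$ is an ordinary line bundle. For general $y\in Y$,
$$\operatorname{rk}\Psi(V)=-\chi(V,\mathcal U_y)=\det V\cdot F\equiv0\pmod p$$
by (3.1). The classes of the $\Psi(V)$ generate the Grothendieck group of $(Y,\beta)$, which proves the claim.

### Step 2. The variety $M$

Let $v$ be the numerical class of the sheaves $L\in P'_t$. The support of such an $L$ contains no fibre. Thus $\operatorname{Ext}^i(\mathcal U_y,L)$ vanishes for $i\neq1$ and has dimension $H\cdot F=p$ for $i=1$. So $\Psi(L)$ is a twisted vector bundle of rank $p$.

By Step 1, a torsion-free $\beta$-twisted sheaf of rank $p$ has no nonzero subsheaf of smaller rank. Equivalently, it is a generically simple module over an Azumaya algebra, and it is automatically stable. The sheaves of this kind with numerical class $\Psi(v)$ have a projective moduli scheme $\mathsf M$, which carries a universal family étale locally ([HS, §2]; see also [La, Theorem 1.1]).

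*For each $E\in\mathsf M$, the object $L=\Psi^{-1}(E)$ is a pure one-dimensional sheaf.* We have
$$\operatorname{Ext}^i(L,\mathcal O_x)=\operatorname{Ext}^i(E,S_x).$$
This vanishes for $i\ne0,1$, since $\operatorname{Ext}^2(E,S_x)$ is dual to $\operatorname{Hom}(S_x,E)=0$. Hence $L$ is locally a complex $V_1\to V_0$ of vector bundles in degrees $-1,0$. Their ranks are equal because $v$ has rank zero.

The restriction of $E$ to the generic fibre of $Y\to\mathbb P^1$ has no proper nonzero subbundle. It is therefore geometrically semistable, since Harder–Narasimhan filtrations commute with field extension. On the geometric generic fibre, the $S_x$ are pairwise nonisomorphic line bundles. They have the same slope as $E$, because $\chi(E,S_x)=0$. Only finitely many of them can receive a nonzero map from $E$. So $\operatorname{Hom}(L,\mathcal O_x)=0$ for general $x$, and $V_1\to V_0$ is generically an isomorphism. This proves the claim.

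The determinant of $V_1\to V_0$ defines a member of $|H|$. The construction works in families and gives a morphism $\mathsf M\to\Pi$. The transform $\Psi$ identifies $P'_t$ with the open subset of $\mathsf M$ where this curve is integral and $L$ is invertible on it. Let $M$ be the normalization of the closure of $P'_t$ in $\mathsf M$, and let $f:M\to\Pi$ be the induced morphism.

A point of $\mathsf M$ is determined by its sheaf $L$. Outside $P'_t$ there are two possibilities.

- The curve is integral and singular, and $L$ is not invertible. On an integral curve with planar singularities, the compactified Jacobian is irreducible of dimension $g$ [AIK]. These points therefore form a set of dimension at most $(g-1)+(g-1)$.
- We have $p=g=3$ and the curve is $R+F_b$. Since $L$ is simple, it is a nonsplit extension of a line bundle on $R$ by a torsion-free sheaf of rank one on $F_b$. The extension space has dimension $R\cdot F=3$. Counting $b$, the sheaf on $F_b$ and the extension gives dimension at most $1+1+2=2g-2$.

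This proves (1).

### Step 3. The automorphism $T$

Choose $0\ne D\in N$ with $D\cdot H=D\cdot F=0$. Tensoring with $\mathcal O(-D)$ is an automorphism $\tau$ of the stack $\mathcal Y$, and $\Psi(L(D))\cong\tau^*\Psi(L)$. Tensoring with $\mathcal O(D)$ also fixes $v$. Hence $L\mapsto L(D)$ is an automorphism of $\mathsf M$ that preserves $P'_t$. It induces the automorphism $T$ of $M$ required in (2), and on $P_t$ it is defined over $\kappa$.

### Step 4. The automorphism $G$

We use three facts about a supersingular K3 surface $Y$ in odd characteristic.

- It has an automorphism $\gamma$ whose characteristic polynomial on $\operatorname{NS}(Y)$ is a Salem polynomial of degree 22 [Sh2, Yu].
- $\operatorname{Aut}Y$ acts faithfully on $\operatorname{NS}(Y)$ [Og, §2], [RS2, §8].
- $\operatorname{Aut}Y$ acts on $H^2(Y,\mathcal O)$ through a finite group [Ny, Theorem 2.1].

Every positive power of $\gamma$ still has irreducible characteristic polynomial, so it does not preserve the line spanned by $F_Y$. We may therefore replace $\gamma$ by any positive power and still have
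$$r:=F_Y\cdot\gamma^*F_Y>0. \tag{5.1}$$

By the third fact, a power of $\gamma$ acts trivially on the group $\mathbb G_a$ of §4 for $Y$, and hence on $\operatorname{Br}Y$. So we may assume that $\gamma^*\beta=\beta$. Then $\gamma^*$ acts on $\beta$-twisted sheaves, canonically up to tensoring with a line bundle on $Y$.

Modulo tensoring with $\operatorname{Pic}Y$, there are only finitely many numerical classes $e$ of rank $p$ with $\chi(e,e)=2-2g$. Indeed, the difference of two such classes has a determinant in $\operatorname{NS}(Y)$, and tensoring changes it by an arbitrary element of $p\operatorname{NS}(Y)$. If this determinant is zero, the classes differ by a multiple of the class of a point, and the value of $\chi(e,e)$ forces that multiple to vanish.

After replacing $\gamma$ by a power, there is therefore a line bundle $\mathcal N$ such that
$$E\longmapsto\gamma^*E\otimes\mathcal N \tag{5.2}$$
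fixes $\Psi(v)$. No nontrivial line bundle fixes this class, so the automorphism of $\mathsf M$ given by (5.2) depends only on $\gamma$. After taking another power, it preserves the irreducible component containing $P'_t$. Let $G$ be the induced automorphism of $M$.

To prove (5), consider the action of $\mathcal G$ on the rational numerical Grothendieck group of $(X,\alpha_t)$. The filtration by dimension of support has graded pieces $\mathbb Q$, $N_{\mathbb Q}$ and $\mathbb Q$, on which $\mathcal G$ acts trivially. So the action is unipotent. Through $\Psi$, the space $\operatorname{NS}(Y)_{\mathbb Q}$ is a subquotient of this representation. The action on $\operatorname{NS}(Y)$ has finite image, so it is trivial.

By faithfulness, $\gamma$ commutes with $\mathcal G$. Since (5.2) depends only on $\gamma$, the induced birational map of $P_t$ also commutes with $\mathcal G$. It therefore descends to the perfect field $\kappa$. This proves (5).

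### Step 5. Determinant line bundles

Let $\mathcal L$ be the local universal family of the sheaves $L$ on $X\times M$. For a class $u$ in the Grothendieck group of $(X,\alpha_t)$ with $\chi(u,v)=0$, put
$$\lambda(u)=\det R\mathrm{pr}_{M*}R\mathcal Hom(\mathrm{pr}_X^*u,\mathcal L).$$
The condition $\chi(u,v)=0$ makes this a well-defined line bundle on $M$, and $\lambda$ is additive. The definition of $f$ by a determinant gives $\lambda(\mathcal O_x)=h$ for every $x\in X$.

Let $\Phi$ be the autoequivalence of $D^b(X,\alpha_t)$ that corresponds to (5.2) under $\Psi$. Put $u=\Phi^{-1}(\mathcal O_x)$. Then $G^*h=\lambda(u)$, and by (5.1)
$$\operatorname{rk}u=\chi(u,\mathcal O_x)=\chi(S_x,\gamma^*S_x\otimes\mathcal N)=-r .$$
On the Jacobian of a smooth curve, the line bundle $L\mapsto\det R\Gamma(V\otimes L)$ has numerical class $-\operatorname{rk}(V)\,\theta$, where $\theta$ is the theta class. Hence $G^*h$ has class $r\theta$ on the fibres of $P_t\to U$. This proves (3).

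Finally, $T^*\lambda(u)=\lambda(u(-D))$. The class $([\mathcal O(-D)]-1)^2$ is an integral combination of skyscraper classes of total degree $D^2$. Therefore
$$(T^*-1)^2G^*h=-rD^2\,h .$$
By the Hodge index theorem $D^2<0$, which proves (4). ∎

## 6. Invariant subfields

Let $\Gamma=\langle T,G\rangle\subset\operatorname{Aut}M$. Let $B$ be the geometric generic fibre of $P_t\to U$. It is a torsor under $A_\eta$, and by $(*)$ the powers of $T$ are dense in its group of translations.

Proposition 5.1(3) has two consequences.

**(I)** The morphism $fG$ is finite on $B$. Hence $(f,fG):M\to\Pi\times\Pi$ is dominant, and $K_\Omega\cap G^*K_\Omega=\Omega$.

**(II)** For $e\neq0$, the class $eh$ is not $G$-invariant on the smooth locus $M_{\rm reg}$. Indeed, on a fibre of $P_t\to U$ the class $h$ is trivial and $G^*h$ is ample.

**Proposition 6.1.** *Let $\Omega\subsetneq\mathbb E\subset\Omega(M)$ be a $\Gamma$-stable subfield. Then $\mathbb E$ has transcendence degree $2g$ over $\Omega$.*

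*Proof.* Let $q:M\dashrightarrow Q$ be the dominant map to a projective model of $\mathbb E$. The group $\Gamma$ acts birationally on $Q$, and $q$ is equivariant.

We first show that $q|_B$ is generically finite onto its image. Let $e$ be its generic fibre dimension. Consider the relation $q(x)=q(x')$ on the domain of $q|_B$. Let $\mathcal R\subset B\times B$ be the union of the closures of those components that dominate both factors. Then $\dim\mathcal R\ge g+e$, and $\mathcal R$ is stable under $T\times T$.

By density, $\mathcal R$ is stable under all diagonal translations. It is therefore a union of graphs of translations. Hence the closed subgroup
$$\{a\in A_\eta(\overline{K_\Omega}):q(x+a)=q(x)\text{ as rational maps on }B\}$$
has dimension at least $e$. This subgroup is Galois-stable. If $e>0$, then $(*)$ shows that $q$ is constant on $B$, so $\mathbb E\subset K_\Omega$. Invariance gives $\mathbb E\subset K_\Omega\cap G^*K_\Omega$, contradicting (I). Thus $e=0$, and $(f,q)$ is generically finite onto its image.

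Now suppose that $d=2g-\dim Q$ is positive. Let $Z$ be the cycle of the closure of a general fibre of $q$. The map $f$ is generically finite on each component of $Z$, so $h^d\cdot Z>0$.

General fibres are numerically equivalent and are permuted by $T$. Also $T^*h=h$. For every divisor class $\xi$ on $M$ we therefore have
$$\bigl((T^*-1)\xi\bigr)\cdot h^{d-1}\cdot Z=0 .$$
Take $\xi=(T^*-1)G^*h$. Proposition 5.1(4) gives $h^d\cdot Z=0$, a contradiction. ∎

We also need to exclude invariant subfields of finite index, including inseparable ones.

**Proposition 6.2.** *The subfields $\delta^*K_\Omega$, for $\delta\in\Gamma$, generate $\Omega(M)$.*

*Proof.* Let $\mathbb E$ be the field they generate. By (I), the extension $\Omega(M)/\mathbb E$ is finite.

*The extension is separable.* Let $\mathcal D$ be the subsheaf of the tangent sheaf of $M_{\rm reg}$ killed by the differentials of all the maps $f\delta$. It is saturated and $\Gamma$-invariant. We must show that $\mathcal D=0$.

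On $P'_t$, the kernel of $df$ is $f^*\mathcal V$, where $\mathcal V=R^1\pi_*\mathcal O_{\mathcal C}$ is the Lie algebra of the relative Jacobian. The ideal sequence of $\mathcal C\subset X\times\Pi$ and the vanishing of $H^1(X,\mathcal O)$ give
$$\mathcal V\subset H^2(X,\mathcal O(-H))\otimes\mathcal O_\Pi(-1). \tag{6.1}$$

On $B$, the sheaf $\mathcal D$ defines a $T$-invariant rational map to a Grassmannian of subspaces of $\operatorname{Lie}A_\eta$. By density this map is constant. Since $f$ is smooth on $P'_t$, it follows that $\mathcal D|_{P'_t}=f^*\mathcal W$ for a saturated subsheaf $\mathcal W\subset\mathcal V$.

If $\mathcal W\ne0$, then (6.1) gives $\det\mathcal W=\mathcal O(-e)$ with $e>0$. By Proposition 5.1(1), $\det\mathcal D$ has class $-eh$ on $M_{\rm reg}$. This class is $\Gamma$-invariant, contradicting (II).

*The extension has degree one.* Consider the closed equivalence relation on $B$ defined by
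$$f\delta(x)=f\delta(x')\quad\text{for all }\delta\in\Gamma .$$
It is invariant under $T\times T$, and hence under all diagonal translations. Its classes are therefore the orbits of a closed Galois-stable subgroup $\Sigma\subset A_\eta(\overline{K_\Omega})$. By (I), $\Sigma$ is finite.

The conjugates over $\mathbb E$ of a geometric generic point $x$ of $M$ are exactly the points $x+a$ with $a\in\Sigma$. So the Galois closure of $\Omega(M)/\mathbb E$ is the compositum $\Omega(M)K'$, where $K'$ is generated over $K_\Omega$ by the coordinates of the points of $\Sigma$. Since $\Omega(M)/K_\Omega$ is regular, $K'/K_\Omega$ is separable.

Let $\Delta$ be the sum of the prime divisors of $M$ that ramify in this Galois closure. It is $\Gamma$-invariant because $\mathbb E$ is $\Gamma$-stable.

The map $P'_t\to U'$ is smooth and surjective with geometrically connected fibres. Both $M\setminus P'_t$ and $\Pi\setminus U'$ have codimension at least two. Hence $\Delta$ is the pullback of the reduced branch divisor of $K'/K_\Omega$ on $\Pi$. By (II), that divisor is zero. Purity of the branch locus and the simple connectedness of $\mathbb P^g$ give $K'=K_\Omega$.

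Thus $\Sigma$ is a finite subgroup of $A_\eta(K_\Omega)$, which is torsion-free by Lemma 3.2. So $\Sigma=0$ and $\mathbb E=\Omega(M)$. ∎

## 7. Proofs of the main results

**Theorem 7.1.** *Let $p$ be odd, $\sigma=10$ and $g\in\{2,3\}$. The variety $P$ of §4 is unirational over $k$.*

*Proof.* By Proposition 5.1(5), $\Gamma$ acts on the function field $\kappa(P_\kappa)$ of $P_\kappa=P\times_{\mathbb A^1}\operatorname{Spec}\kappa$. It therefore acts on its perfect closure $\mathbb F$. By Lemma 4.2, each $\delta^*\mathbb S$ is a ruling. By Proposition 2.1, it suffices to show that
$$\mathbb I:=\bigcap_{\delta\in\Gamma}\delta^*\mathbb S$$
equals $k$.

Suppose that $\mathbb I\ne k$, and put $\mathbb I_0=\mathbb I\cap\kappa(P_\kappa)$. This field is $\Gamma$-stable, and $\mathbb I$ is purely inseparable over it. Since $t$ is transcendental over $\mathbb S$, the fields $\mathbb I_0$ and $\Omega$ are algebraically independent over $k$. As $k$ is algebraically closed, they are linearly disjoint.

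Apply Proposition 6.1 to the compositum $\mathbb I_0\Omega\subset\Omega(M)$. It shows that $\mathbb I$ has transcendence degree $2g$ over $k$, as does $\mathbb S$. Since $\mathbb I$ is algebraically closed in $\mathbb F$, we get $\mathbb I=\mathbb S$. In particular $k(\Pi)\subset\mathbb I_0$. Proposition 6.2 now gives
$$\Omega(P_t)=\Omega(M)=\operatorname{Frac}(\mathbb I_0\otimes_k\Omega). \tag{7.1}$$

Choose $c\in k\setminus\{0,1,-1\}$ and $\rho\in\operatorname{Aut}(\Omega/k)$ with $\rho(t)=ct$. By (7.1), the automorphism $1\otimes\rho$ of $K_\Omega=\operatorname{Frac}(k(\Pi)\otimes_k\Omega)$ extends to $\Omega(P_t)$. So the generic fibres of $P_t\to U_\Omega$ and of its conjugate $P_{ct}\to U_\Omega$ are birational over $K_\Omega$.

A birational map between torsors under an abelian variety is an isomorphism, equivariant for an automorphism of that abelian variety. By Lemma 3.2 this automorphism is $\pm1$. Thus $[P_{ct}]=\pm[P_t]$, and so $[P_{(c\mp1)t}]=0$. This contradicts Lemma 4.1. ∎

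We also need the following standard observation. Let $C\subset X$ be a smooth connected curve of any genus $g\ge2$. A general effective divisor of degree $g$ on $C$ is nonspecial. It is therefore the only effective divisor in its class. It also lies on no other member of $|C|$, because $\mathcal O_C(C)=\omega_C$. Hence
$$\operatorname{Sym}^gX\ \text{ is birational to the relative }\operatorname{Pic}^g\text{ of the smooth members of }|C|. \tag{7.2}$$

**Proof of Theorem A.** Let $X$ be supersingular. If $p=2$ or $\sigma\le9$, then $X$ is unirational by [RS1] or [Zou, Theorem A], and so are its symmetric powers.

Suppose that $p$ is odd and $\sigma=10$. For $g=2,3$, Theorem 7.1 and the surjection $\mu:P\to A$ show that $A$ is unirational. There is a line bundle on $X$ of degree one on the members of $|H|$, so $A\cong\operatorname{Pic}^g(\mathcal C_U/U)$. By (7.2), both $\operatorname{Sym}^2X$ and $\operatorname{Sym}^3X$ are unirational.

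Every $n\ge2$ can be written as $2a+3b$ with $a,b\ge0$. Addition of cycles gives a surjection
$$(\operatorname{Sym}^2X)^a\times(\operatorname{Sym}^3X)^b\longrightarrow\operatorname{Sym}^nX .$$
So $\operatorname{Sym}^nX$ is unirational, and so is the birational variety $X^{[n]}$.

The converse is known; see [FL]. If $X^{[n]}$ is unirational, the decomposition of the diagonal [BS] shows that $H^2(X^{[n]},\mathbb Q_\ell(1))$ is spanned by divisor classes. The group $H^2(X,\mathbb Q_\ell(1))$ is a direct summand of it through algebraic correspondences. Hence $X$ has Picard number 22. ∎

**Proof of Corollary B.** In (1), the moduli space is birational to $X^{[n]}$ with $n=v^2/2+1\ge2$, by [FL, Theorem 1.3]. Theorem A applies.

In (2), let $g$ be the genus of $C$. By (7.2) and Theorem A, $\operatorname{Pic}^g$ is unirational. Write $[C]=mC'$ with $C'$ primitive. Then $C'\cdot\operatorname{Pic}X=e\mathbb Z$ with $e\in\{1,p\}$. Since $e$ is odd, it divides $C'^2/2$, so $me$ divides $g-1=m^2C'^2/2$. Hence there is a divisor $D$ on $X$ with $D\cdot C=g-1$. For $d\ne0$, the map $L\mapsto L(-D)^{\otimes d}$ is a surjection $\operatorname{Pic}^g\to\operatorname{Pic}^d$. Finally, $\operatorname{Pic}^0\cong\operatorname{Pic}^{2g-2}$. ∎

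## References

- [AIK] A. Altman, A. Iarrobino, S. Kleiman, *Irreducibility of the compactified Jacobian*, in Real and complex singularities (Oslo, 1976), 1–12.
- [Ar] M. Artin, *Supersingular K3 surfaces*, Ann. Sci. École Norm. Sup. 7 (1974), 543–567.
- [BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983), 1235–1253.
- [Bo] N. Bourbaki, *Algebra*, Chapter II, §8, no. 6.
- [Bra] D. Bragg, *Derived equivalences of twisted supersingular K3 surfaces*, arXiv:1811.07379.
- [BL1] D. Bragg, M. Lieblich, *Twistor spaces for supersingular K3 surfaces*, arXiv:1804.07282.
- [BL2] D. Bragg, M. Lieblich, *Perfect points on curves of genus one and consequences for supersingular K3 surfaces*, arXiv:1904.04803.
- [Bri] T. Bridgeland, *Fourier–Mukai transforms for elliptic surfaces*, J. Reine Angew. Math. 498 (1998), 115–133.
- [Ch] B. Church, *Obstructions to unirationality for product-quotient surfaces over $\overline{\mathbb F}_p$*, preprint, 2025.
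- [CG] C. Ciliberto, G. van der Geer, *On the Jacobian of a hyperplane section of a surface*, in Lecture Notes in Math. 1515, Springer, 1992.
- [FL] L. Fu, Z. Li, *Supersingular irreducible symplectic varieties*, arXiv:1808.05851.
- [HS] N. Hoffmann, U. Stuhler, *Moduli schemes of generically simple Azumaya modules*, Doc. Math. 10 (2005), 369–389.
- [La] A. Langer, *Semistable modules over Lie algebroids in positive characteristic*, Doc. Math. 19 (2014), 509–540.
- [Li] C. Liedtke, *Supersingular K3 surfaces are unirational*, Invent. Math. 200 (2015), 979–1014.
- [Ny] N. Nygaard, *Higher de Rham–Witt complexes of supersingular K3 surfaces*, Compositio Math. 42 (1980), 245–271.
- [Og] A. Ogus, *Supersingular K3 crystals*, Astérisque 64 (1979), 3–86.
- [PS] D. T. Pho, I. Shimada, *Unirationality of certain supersingular K3 surfaces in characteristic 5*, Manuscripta Math. 121 (2006), 425–435.
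- [RS1] A. N. Rudakov, I. R. Shafarevich, *Supersingular K3 surfaces over fields of characteristic 2*, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 848–869.
- [RS2] A. N. Rudakov, I. R. Shafarevich, *Surfaces of type K3 over fields of finite characteristic*, Current problems in mathematics 18 (1981), 115–207.
- [SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974), 602–639.
- [Sh1] I. Shimada, *On Frobenius incidence varieties of linear subspaces over finite fields*, arXiv preprint, 2010.
- [Sh2] I. Shimada, *Automorphisms of supersingular K3 surfaces and Salem polynomials*, arXiv:1503.04517.
- [Sd] T. Shioda, *Some results on unirationality of algebraic surfaces*, Math. Ann. 230 (1977), 153–168.
- [Si] C. L. Siegel, *Über die analytische Theorie der quadratischen Formen*, Ann. of Math. 36 (1935), 527–606.
- [Yu] X. Yu, *Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree*, arXiv:1605.09260.
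- [Zou] H. Zou, *Rational multisections and unirationality of supersingular K3 surfaces*, arXiv:2611.26115.
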